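\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ISp{I^{\rm Sp}}
\def\Fl{\operatorname{Fl}}
\def\Tor{\operatorname{Tor}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\diag{\operatorname{diag}}
\def\depth{\operatorname{depth}}
\def\reg{\operatorname{reg}}
\def\chara{\operatorname{char}}
\def\cO{{\mathcal O}}
\def\cK{{\mathcal K}}
\def\PP{{\mathbb P}}
\def\ep{\varepsilon}
\def\Wedge{{\textstyle\bigwedge}}

\begin{document}
\title{What are the syzygies of a Specht ideal?}
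\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ISp_\lambda\subset R=K[x_1,\ldots,x_n]$ be the Specht ideal of a partition $\lambda$. For every $\lambda$ and every field $K$, we obtain the minimal free resolution of $\ISp_\lambda$ from a family of Hessenberg varieties. Its terms, as representations of $S_n$, are weight spaces in the cohomology of explicit vector bundles on a flag variety. In characteristic $0$, this gives a cancellation-free formula for all Betti numbers when $\lambda$ has three rows. In characteristic $p$, it gives the depth and the regularity of every two-row Specht ideal. For instance, if $p=2$, then $\depth R/\ISp_{(n-d,d)}$ is one more than the sum of the binary digits of $d-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $R=K[x_1,\ldots,x_n]$, and $\lambda=(\lambda_1,\ldots,\lambda_l)$ a partition of $n$. A \emph{tableau} $T$ of shape $\lambda$ is a filling of the Young diagram of $\lambda$ in which each of $1,\ldots,n$ is used once. Its \emph{Specht polynomial} $f_T$ is the product of the differences $x_i-x_j$ for which $i$ lies above $j$ in a column of $T$. These polynomials have degree
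$$b(\lambda)=\sum_i (i-1)\lambda_i .$$
They span the \emph{Specht module} $U_\lambda$ of the symmetric group $S_n$, and they generate the \emph{Specht ideal} $\ISp_\lambda\subset R$.

Yanagawa \cite{Y} showed that, in characteristic $0$, the ring $R/\ISp_\lambda$ is Cohen--Macaulay exactly when $\lambda$ is a hook, has two rows, or equals $(a,a,1)$. He also found that $R/\ISp_{(n-3,3)}$ loses this property in characteristic $2$. McDaniel and Watanabe \cite{MW} proved that $R/\ISp_{(n-d,d)}$ is Cohen--Macaulay if $\chara(K)$ is $0$ or at least $d$, and that this bound is sharp. All Specht ideals are radical, by unpublished work of Haiman and Woo and by Murai, Ohsugi and Yanagawa \cite{MOY}. Behind the Cohen--Macaulay question lies a finer one.

\begin{prob}\label{prob}
What is the minimal free resolution of $\ISp_\lambda$?
\end{prob}

For hooks it is an Eagon--Northcott complex \cite{WY}. For $\lambda=(a,\ldots,a,c)$ in characteristic $0$, the Betti numbers were conjectured and partly computed by Berkesch Zamaere, Griffeth and Sam \cite{BGS}. Their conjecture was proved by Bowman, Norton and Simental \cite{BNS}, using rational Cherednik algebras. Shibata and Yanagawa \cite{SY1,SY2} wrote down the differentials for the shapes $(n-d,d)$ and $(a,a,1)$. We know of no description in the literature for a general shape.

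We answer Problem~\ref{prob} for all $\lambda$ and all $K$. Take $E=K^m$ with $m\ge n$, and let $\Fl$ be the variety of complete flags $F_1\subset\cdots\subset F_m=E$. On $\Fl$, consider the bundles
$$L_\lambda=\bigotimes_i (F_i/F_{i-1})^{\otimes(-\lambda_i)},\qquad
\xi=\{\varphi\in\End E\mid \varphi F_i\subset F_{i-2}\text{ for all }i\},$$
where $F_i=0$ for $i\le 0$. For a representation $P$ of $\GL(E)$, let $P_\omega$ be its weight space with the weight of $e_1^*\otimes\cdots\otimes e_n^*$. It is an $S_n$-module. In Theorem~\ref{main}, we prove that
\begin{equation}\label{formula}
\Tor_i^R(\ISp_\lambda,K)_{b(\lambda)+j}\ \cong\ H^{j-i}\bigl(\Fl,\Wedge^j\xi\otimes L_\lambda\bigr)_\omega
\end{equation}
as $S_n$-modules. The same theorem describes the resolution itself.

For a general shape, the right side of \eqref{formula} is a finite computation, but we do not have a closed expression for it. We evaluate it in the following situations.
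\begin{itemize}
\item[(1)] For every $\lambda$ and $K$, it gives the Hilbert series (Corollary~\ref{hilbert}).
\item[(2)] If $\chara(K)=0$ and $\lambda$ has three rows, it gives every syzygy module, with no cancellation (Theorem~\ref{three}). Most of these ideals are not even unmixed.
\item[(3)] If $\chara(K)=0$ and consecutive nonzero parts of $\lambda$ differ by at least $g$, the first $g$ steps of the resolution are linear, with explicit terms (Proposition~\ref{linear}).
\item[(4)] If $\chara(K)=p>0$ and $d-1=\sum e_ip^i$ is the expansion in base $p$, then (Theorem~\ref{two})
$$\depth R/\ISp_{(n-d,d)}=1+e_0+\sum_{i\ge1}\max\{2e_i-1,0\}.$$
We also find the regularity. The dependence on $p$ observed in \cite{Y,MW} turns out to come from the cohomology of the additive group.
\end{itemize}

The starting point is simple. For $h=\diag(x_1,\ldots,x_n)$ and $v=(1,\ldots,1)$, the Pl\"ucker coordinates of the flag spanned by $v,hv,h^2v,\ldots$ are Vandermonde determinants. So Specht polynomials are values of sections of $L_\lambda$. Such flags satisfy $hF_i\subset F_{i+1}$, which is the condition defining one of the Hessenberg varieties of \cite{DPS}. We apply the geometric technique of Kempf, Lascoux and Weyman \cite[Chapter~5]{W} to this condition, letting $h$ range over all matrices. The main step is to show that the resulting resolution stays exact in the weight $\omega$ when $h$ is made diagonal. Passing to diagonal matrices and to this weight space is in the spirit of Broer's restriction theorem for small representations \cite{Br}.

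\section{Hessenberg matrices and two vanishing results}

Extending the field does not affect our statements, so we take $K$ algebraically closed. Put $G=\GL(E)$ and $V=E^*$. Let $\ep_i$ be the weight of $e_i^*\in V$, so that $\omega=\ep_1+\cdots+\ep_n$. The words \emph{polynomial representation} and \emph{Schur module} refer to $V$. We define $L_\mu$ for every $\mu\in\mathbb Z^m$ as above. If $\mu$ is a partition of $n$, then $L_\mu$ has no higher cohomology by Kempf's theorem, and $H^0(\Fl,L_\mu)_\omega\cong U_\mu$.

The bundle $\xi$ is filtered by the line bundles $L_{\ep_k-\ep_i}$ with $k\ge i+2$. Hence $\Wedge^j\xi\otimes L_\lambda$ is filtered by the line bundles of weights
\begin{equation}\label{weights}
\lambda^D=\lambda+\sum_{(i,k)\in D}(\ep_k-\ep_i),
\end{equation}
where $D$ runs over the $j$-element sets of pairs $(i,k)$ with $i+2\le k\le m$.

Let $S$ be the coordinate ring of $\End E$, with its standard grading, and set
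$$X=\{(F,h)\in\Fl\times\End E\mid hF_i\subset F_{i+1}\text{ for }1\le i<m\}.$$
This is a vector bundle over $\Fl$, and $\xi$ is its annihilator under the trace form. Thus $L_\lambda|_X$ is resolved by the Koszul complex $\cK$ with terms
$$\cK^{-j}=\Wedge^j\xi\otimes L_\lambda\otimes S(-j),$$
whose differential is contraction with $\varphi\mapsto\operatorname{tr}(\varphi h)$.

The next proof adapts the Frobenius splitting of Mehta and van der Kallen \cite{MK}. We check it by a leading term argument, as in \cite{Kn}.

\begin{prop}\label{vanishing}
We have $H^q(X,L_\lambda)=0$ for $q>0$.
\end{prop}

\begin{proof}
Each graded piece is the cohomology of a bundle on $\Fl$ defined over $\mathbb Z$. By semicontinuity, we may assume that $\chara(K)=p>0$.

The map $F_i/F_{i-1}\to F_{i+1}/F_i$ induced by $h$ is a section $s_i$ of $L_{\ep_i-\ep_{i+1}}$ on $X$. Let $D_i$ be its divisor. The canonical bundle of $\Fl$ is the determinant of the bundle of matrices preserving $F$. It follows that $s=s_1\cdots s_{m-1}$ is an anticanonical section on $X$. Let $f$ be the product of the $m$ leading principal minors of $h$.

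An open subset of $X$ is the affine space of pairs $(g,y)$, where $g$ is lower unitriangular and $y_{ik}=0$ for $i>k+1$. Here $F$ is the translate of the standard flag by $g^{-1}$, and $h=g^{-1}yg$. On this chart $s_i=y_{i+1,i}$, and the $r$-th leading principal minor of $h$ is
\begin{equation}\label{CB}
\sum_{\#J=r}\det(y_{[r],J})\det(g_{J,[r]}),\qquad [r]=\{1,\ldots,r\}.
\end{equation}
Order monomials first by the sum of the column indices of their $y$-variables, then by degree, and then lexicographically, reading the entries row by row. The leading term of \eqref{CB} comes from $J=\{m-r+1,\ldots,m\}$ and equals
$$\prod_{i=1}^r y_{i,m-r+i}\,g_{m-r+i,i},\qquad\text{where } g_{ii}=1.$$
So the leading term of $sf$ is the product of all coordinates of the chart. Therefore the leading monomial of $(sf)^{p-1}$ is its only monomial with all exponents congruent to $-1$ modulo $p$. By \cite[\S1.3]{BK}, a scalar multiple of $(sf)^{p-1}$ is a Frobenius splitting of $X$.

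This splitting is divisible by $s^{p-1}$. Iterating it, we find that $H^q(X,L_\lambda)$ embeds in $H^q(X,L_{p^a\lambda}(\sum c_iD_i))$ whenever $0\le c_i<p^a$; see \cite[\S1.4]{BK}. Take $c_i=i(m-i)$ and $a$ large. Then $\sum c_i(\ep_i-\ep_{i+1})$ is the sum of the positive roots, so the last line bundle is ample. An ample line bundle has no higher cohomology on a Frobenius split variety which is projective over an affine one.
\end{proof}

The second result lets us change $m$. Stability of a similar kind is studied in \cite{RV}. Let $E'=\langle e_1,\ldots,e_{m-1}\rangle$. Identify its flag variety $\Fl'$ with the locus $F_{m-1}=E'$ in $\Fl$, and let $\xi'$ be the analogue of $\xi$ on $\Fl'$.

\begin{lem}\label{stable}
The module $H^q(\Fl,\Wedge^j\xi\otimes L_\lambda)$ is polynomial of degree $n$. If $m>n$, then restriction induces an isomorphism
$$H^q(\Fl,\Wedge^j\xi\otimes L_\lambda)_\omega\cong H^q(\Fl',\Wedge^j\xi'\otimes L_\lambda)_\omega.$$
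\end{lem}

\begin{proof}
Consider the one-parameter subgroup which records the last coordinate of a weight. Its Bia{\l}ynicki-Birula strata are
$$Y_i=\{F\mid e_m\in F_i\setminus F_{i-1}\}\qquad(1\le i\le m).$$
Each $Y_i$ has codimension $m-i$ and is a bundle of affine spaces over its fixed locus. The coordinates on the fibers have weight $1$, and so do the normal vectors. The line bundle $L_\mu$ has weight $\mu_i$ on this fixed locus. Filtering by pole order, we see that the local cohomology of $L_\mu$ along $Y_i$ has weights at least $\mu_i+m-i$.

For $\mu=\lambda^D$ and $i<m$, we have $\mu_i\ge\lambda_i-(m-i-1)$. So these strata contribute only positive weights. The open stratum $Y_m$ contributes weights at least $\lambda^D_m\ge0$. Thus all weights of the cohomology have nonnegative last coordinate. By symmetry all their coordinates are nonnegative, which proves the first assertion \cite[II.A.3]{J}.

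The weight $0$ part comes from $Y_m$ alone. It is the cohomology of the weight $0$ summand of the restriction to the fixed locus $\Fl'$. If $m>n$, then $\lambda_m=0$, and this summand is $\Wedge^j\xi'\otimes L_\lambda$.
\end{proof}

\section{The minimal free resolution of $\ISp_\lambda$}

Regard $R$ as a quotient of $S$ by putting $h=\diag(x_1,\ldots,x_n,0,\ldots,0)$. Set
$$M=H^0(X,L_\lambda),\qquad C=R\Gamma(\Fl,\cK\otimes_SR)_\omega .$$
Then $M$ is a finitely generated graded $G$-equivariant $S$-module, and $C$ is a complex of graded $R$-modules with a compatible action of $S_n$.

\begin{thm}\label{main}
Let $K$ be any field, $\lambda$ any partition of $n$, and $m\ge n$.
\begin{itemize}
\item[(1)] We have $H^q(C)=0$ for $q\ne0$, and $H^0(C)\cong\ISp_\lambda(b(\lambda))$ compatibly with $S_n$.
\item[(2)] Let $\mathbb F$ be the minimal free resolution of $M$ over $S$, taken equivariantly for the diagonal torus. Then $(\mathbb F\otimes_SR)_\omega$ is the minimal free resolution of $\ISp_\lambda(b(\lambda))$.
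\item[(3)] For all $i$ and $j$, there is an isomorphism of $S_n$-modules
$$\Tor_i^R(\ISp_\lambda,K)_{b(\lambda)+j}\cong H^{j-i}\bigl(\Fl,\Wedge^j\xi\otimes L_\lambda\bigr)_\omega.$$
\end{itemize}
\end{thm}

We shall compare $C$ with a complex of derived invariants. One of the two has no cohomology in positive degrees, and the other has none in negative degrees.

Let $\sigma_k=\operatorname{tr}(\Wedge^kh)\in S$, and let $A=R[\sigma_1,\ldots,\sigma_m]$ be the polynomial ring with $\deg\sigma_k=k$. We make $R$ an $A$-algebra by sending $\sigma_k$ to the $k$-th elementary symmetric polynomial $\bar\sigma_k$ in $x_1,\ldots,x_n$. The functor $-\otimes^L_AR$ is computed by the Koszul complex on the elements $\sigma_k-\bar\sigma_k$.

For a graded $G$-equivariant $S$-module $N$, put
$$\Psi^0(N)=(E^{\otimes n}\otimes N)^G,\qquad \Phi^0(N)=(N\otimes_SR)_\omega.$$
The first is an $A$-module, where $x_i$ acts by $h$ on the $i$-th copy of $E$. The group $S_n$ acts on it by permuting these copies. Taking the coefficient of $e_1\otimes\cdots\otimes e_n$ gives a map $\Psi^0(N)\to\Phi^0(N)$ which is $A$-linear and $S_n$-equivariant.

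Let $\Psi$ be the right derived functor of $\Psi^0$, and $\Phi$ the left derived functor of $\Phi^0$. Both can be computed on $N^\bullet\otimes Q^\bullet$, where $N^\bullet$ is a finite equivariant $S$-free resolution of $N$ and $Q^\bullet$ is an injective resolution of the trivial $G$-module. So we have a natural map
$$\theta_N:\Psi(N)\otimes^L_AR\longrightarrow\Phi(N).$$
By Proposition~\ref{vanishing}, we have $M\simeq R\Gamma(\Fl,\cK)$, and hence $\Phi(M)\simeq C$.

\begin{lem}\label{compare}
The map $\theta_M$ is a quasi-isomorphism in internal degrees at most $m-n$.
\end{lem}

\begin{proof}
By Lemma~\ref{stable}, $M$ is a finite iterated extension of shifts of modules $P\otimes S(-j)$, where $j\ge0$ and $P$ is polynomial of degree $n$. For such $P$ we have
$$(E^{\otimes n}\otimes P)^G=\Hom_G(V^{\otimes n},P)=P_\omega,$$
and $\Phi(P\otimes S)=R\otimes P_\omega$. So it suffices to show that the natural map
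\begin{equation}\label{free}
A\otimes P_\omega\longrightarrow\Psi(P\otimes S)
\end{equation}
is a quasi-isomorphism in internal degrees at most $m-n$.

The functor $P\mapsto P_\omega$ is exact, and $P$ has a right resolution by direct sums of modules $\Sym^{\mu_1}V\otimes\cdots\otimes\Sym^{\mu_m}V$. We may therefore assume that $P$ is one of these.

The module $S=\Sym(E\otimes V)$ has a good filtration, by the Cauchy formula and the theorem that good filtrations are preserved by tensor products \cite[II.4.21]{J}. Hence so does $E^{\otimes n}\otimes P\otimes S$. It follows that this module has no higher $G$-cohomology, and that the Hilbert function of its invariants does not depend on the characteristic \cite[II.4.13, II.4.16]{J}.

Now specialize $h$ to $\diag(z_1,\ldots,z_m)$ and take the coefficient of $e_1\otimes\cdots\otimes e_n$. Composed with \eqref{free}, this is the map $A\otimes P_\omega\to K[z]\otimes P_\omega$ given by $x_i\mapsto z_i$ and $\sigma_k\mapsto\sigma_k(z)$. The polynomials
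\begin{equation}\label{independent}
z_1,\ldots,z_n,\ \sigma_1(z),\ldots,\sigma_{m-n}(z)
\end{equation}
are algebraically independent. So \eqref{free} is injective in degrees at most $m-n$, in every characteristic.

In characteristic $0$, the first fundamental theorem of invariant theory \cite{P} says that $(E^{\otimes n}\otimes V^{\otimes n}\otimes S)^G$ is generated over $A$ by the permutations. Since $P$ is then a summand of $V^{\otimes n}$, the map \eqref{free} is surjective. Thus its two sides have the same dimension in degrees at most $m-n$. These dimensions do not depend on the characteristic, and we are done.
\end{proof}

We need the following theorem from \cite{MOY}. Say that a point of $K^n$ has \emph{type} $\mu$ if its distinct coordinates occur with multiplicities $\mu_1\ge\mu_2\ge\cdots$. Then $\ISp_\lambda$ is the ideal of all polynomials vanishing at every point whose type $\mu$ satisfies
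\begin{equation}\label{bad type}
\mu_1+\cdots+\mu_k>\lambda_1+\cdots+\lambda_k\quad\text{for some }k.
\end{equation}

\begin{lem}\label{identify}
The graded $A$-modules $\Psi^0(M)$ and $(\ISp_\lambda A)(b(\lambda))$ are isomorphic modulo their elements of degree greater than $m-n-b(\lambda)$, compatibly with $S_n$.
\end{lem}

\begin{proof}
An element $w\in\Psi^0(M)$ is an invariant section of $E^{\otimes n}\otimes L_\lambda$ on $X$. Let $v$ be a cyclic vector for $h$, and put $F_i=\langle v,hv,\ldots,h^{i-1}v\rangle$. The pairs $(F,h)$ obtained in this way form a dense open subset of $X$. At such a point, we can evaluate $w$ on the vector
$$\pi(v,h)=\bigotimes_i(v\wedge hv\wedge\cdots\wedge h^{i-1}v)^{\otimes(\lambda_i-\lambda_{i+1})}\in L_\lambda^{-1}.$$
Let $\chi$ be the characteristic polynomial of $h$. Then $E\cong K[t]/(\chi)$, and we can write
\begin{equation}\label{evaluate}
\langle w,\pi(v,h)\rangle=f\cdot v^{\otimes n},
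\end{equation}
where $f$ is a polynomial in $x_1,\ldots,x_n$, unique modulo the $\chi(x_i)$.

By invariance, $f$ depends only on $\chi$. Companion matrices show that this dependence is polynomial. So $w\mapsto f$ is an injective, $A$-linear and $S_n$-equivariant map
$$\Psi^0(M)\longrightarrow A/(\chi(x_1),\ldots,\chi(x_n)).$$
Rescaling $h$ shows that it raises degrees by $b(\lambda)$. In degrees at most $m-n$, the target equals $A$.

A tableau $T$ gives an invariant map $L_\lambda^{-1}\to E^{\otimes n}$ as follows. For each column, of length $c$ say, embed $\Wedge^cF_c$ in the copies of $E$ labeled by that column. The corresponding $f$ is $\pm f_T$. So the image contains $\ISp_\lambda A$.

Conversely, let $f$ lie in the image and have degree at most $m-n$. Take a map $\kappa:[n]\to[n]$ and a set $J\subset[n]$ with $k$ elements such that
$$\#\kappa^{-1}(J)>\lambda_1+\cdots+\lambda_k.$$
Put $h=\diag(z_1,\ldots,z_m)$ with distinct $z_a$, and $v=t\sum_{a\in J}e_a+\sum_{a\notin J}e_a$. The coefficient of $e_{\kappa(1)}\otimes\cdots\otimes e_{\kappa(n)}$ in \eqref{evaluate} is
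$$f\bigl(\sigma(z);z_{\kappa(1)},\ldots,z_{\kappa(n)}\bigr)\,t^{\#\kappa^{-1}(J)}.$$
As $t\to\infty$, the point $(F,h)$ has a limit in $X$, at which $w$ is regular. The vector $v\wedge\cdots\wedge h^{i-1}v$ has degree at most $\min\{i,k\}$ in $t$. Hence \eqref{evaluate} has a pole of order at most
$$\sum_i(\lambda_i-\lambda_{i+1})\min\{i,k\}=\lambda_1+\cdots+\lambda_k.$$
Therefore $f(\sigma(z);z_{\kappa(1)},\ldots,z_{\kappa(n)})=0$.

Expand $f$ as a polynomial in $\sigma_1,\ldots,\sigma_{m-n}$ with coefficients in $R$. By the independence of \eqref{independent}, each coefficient vanishes at $(z_{\kappa(1)},\ldots,z_{\kappa(n)})$ identically in $z$. Every point satisfying \eqref{bad type} has this form. So all the coefficients belong to $\ISp_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Restriction to $\Fl'$ is compatible with the Koszul differentials. By Lemma~\ref{stable}, the complex $C$ is thus independent of $m$ up to quasi-isomorphism, and we may take $m$ as large as we like.

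We claim that $H^q(\Psi(M))_a=0$ for $q>0$ and $a\le m-n$. Otherwise, choose a counterexample with $a$ minimal. In internal degrees below $a$, the complex $\Psi(M)$ has only $H^0$. The elements $\sigma_k-\bar\sigma_k$ have positive degrees. So the cone of $\Psi(M)\to\Psi(M)\otimes^L_AR$ has, in internal degree $a$, cohomology only in negative cohomological degrees. Together with Lemma~\ref{compare}, this gives
$$H^q(\Psi(M))_a\cong H^q(\Psi(M)\otimes^L_AR)_a\cong H^q(\Phi(M))_a.$$
The last group is zero, because $\Phi$ is a left derived functor and $M$ is a module. This proves the claim.

The sequence $(\sigma_k-\bar\sigma_k)_k$ is regular on $\ISp_\lambda A$, with quotient $\ISp_\lambda$. By the claim and Lemmas~\ref{compare} and~\ref{identify}, assertion (1) holds modulo internal degrees greater than $m-n-b(\lambda)$. Letting $m$ grow, we get $H^q(C)=0$ for $q\ne0$. The modules $H^0(C)$ and $\ISp_\lambda(b(\lambda))$ are finitely presented, and they agree up to an arbitrarily high degree. So they are isomorphic, and (1) follows.

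The complex in (2) represents $\Phi(M)\simeq C$, and its differentials have entries of positive degree. Thus (1) implies (2). Finally, the differential of $\cK$ vanishes at $h=0$, so
$$C\otimes^L_RK\simeq\bigoplus_jR\Gamma\bigl(\Fl,\Wedge^j\xi\otimes L_\lambda\bigr)_\omega[j](-j).$$
This gives (3).
\end{proof}

Call a finite sequence of integers $\mu$ \emph{regular} if the numbers $\mu_i-i$ are distinct. In that case, let $q(\mu)$ be the number of pairs $i<k$ with $\mu_i-i<\mu_k-k$. Let $\mu^+$ be the sequence for which $(\mu_i^+-i)_i$ is the decreasing rearrangement of $(\mu_i-i)_i$.

In characteristic $0$, Bott's theorem \cite[\S4.1]{W} says that $L_\mu$ has no cohomology unless $\mu$ is regular. If $\mu$ is regular, its only cohomology is the irreducible module of highest weight $\mu^+$, in degree $q(\mu)$. Euler characteristics do not depend on $K$, so \eqref{weights} gives the following.

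\begin{cor}\label{hilbert}
For any $K$, we have
$$\sum_i(-1)^i\bigl[\Tor_i^R(\ISp_\lambda,K)_{b(\lambda)+j}\bigr]=\sum_D(-1)^{j+q(\lambda^D)}\bigl[U_{(\lambda^D)^+}\bigr]$$
in the Grothendieck group of $S_n$-modules. Here $D$ runs over the $j$-element sets of pairs $(i,k)$ with $i+2\le k\le n$ for which $\lambda^D$ is regular. Taking dimensions, multiplying by $t^{b(\lambda)+j}/(1-t)^n$ and summing over $j$, we obtain the Hilbert series of $\ISp_\lambda$.
\end{cor}

\section{The Betti numbers in characteristic $0$}

We first shrink the flag variety. This step works over any field. Put $W_i=(E/F_i)^*$, and recall that on a projective space
\begin{equation}\label{acyclic}
H^*(\Omega^a(t))=0\qquad\text{for }0<t\le a.
\end{equation}

\begin{lem}\label{partial}
Suppose that $k<\ell\le m$, that $\lambda_1=\cdots=\lambda_k$, and that $\lambda$ has at most $\ell$ parts. In \eqref{formula}, we may replace $\Fl$ by the variety of flags $F_k\subset F_{k+1}\subset\cdots\subset F_\ell$, and $\xi$ by
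$$\xi_{k,\ell}=\sum_{k\le i<\ell}F_i\otimes W_{i+1}\subset\End E.$$
\end{lem}

\begin{proof}
We have $\xi=\xi_{1,m}$, and
$$\xi_{k,\ell+1}/\xi_{k,\ell}=(F_\ell/F_{\ell-1})\otimes W_{\ell+1},\qquad
\xi_{k-1,\ell}/\xi_{k,\ell}=F_{k-1}\otimes(F_{k+1}/F_k)^*.$$
Forgetting $F_{\ell+1}$ in the first case, or $F_{k-1}$ in the second, is a projective bundle. On its fibers $L_\lambda$ is trivial, and the displayed quotient is $\Omega^1(1)$. The positive exterior powers of this quotient have no direct images, by \eqref{acyclic}. So we can forget the unwanted subspaces one at a time.
\end{proof}

For the rest of this section, $\chara(K)=0$. We write $\mathbb S_\gamma$ for the Schur functor of $\gamma$.

\begin{ex}
If $\lambda=(a^k,c)$, we can use $\xi_{k,k+1}=F_k\otimes W_{k+1}$. By the Cauchy formula, $\Wedge^j\xi_{k,k+1}\otimes L_\lambda$ is the direct sum of the irreducible bundles of weights
$$(a-\gamma_k,\ldots,a-\gamma_1,c,\gamma'_1,\gamma'_2,\ldots),$$
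where $\gamma$ is a partition of $j$ with at most $k$ parts and $\gamma'$ is its conjugate. Bott's theorem now gives all the Betti numbers. These are the ideals treated in \cite{BGS,BNS}.
\end{ex}

\begin{thm}\label{three}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_3\ge1$. For integers $\delta\in\{0,1\}$, $u,v\ge0$ and $0\le r\le\min\{v,\lambda_1-\lambda_2-\delta\}$, set
$$\mu=(\lambda_1-\delta-u-r,\ \lambda_2-u-v+r,\ \lambda_3+\delta,\ 2^u,\ 1^v),\qquad j=2u+v+\delta.$$
Each quadruple $(\delta,u,v,r)$ for which $\mu$ is regular contributes one copy of $U_{\mu^+}$ to
$$\Tor^R_{j-q(\mu)}(\ISp_\lambda,K)_{b(\lambda)+j},$$
and $\Tor^R_*(\ISp_\lambda,K)$ is the direct sum of these contributions.
\end{thm}

\begin{proof}
Fix $j$ and take $m$ large. The bundle $\xi_{1,3}$ contains $F_2\otimes W_3$, and the quotient is the line bundle $L_{\ep_3-\ep_1}$. Hence $\Wedge^j\xi_{1,3}\otimes L_\lambda$ is filtered by the bundles
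$$L_{(\lambda_1-\delta,\lambda_2,\lambda_3+\delta)}\otimes\mathbb S_{(u+v,u)}F_2\otimes\mathbb S_{(2^u,1^v)}W_3\qquad(2u+v+\delta=j).$$

Push these forward to the Grassmannian of planes $F_2$. The fiber is the product of the line of choices for $F_1$ and the projective space of choices for $F_3$. On the first factor we have a line bundle of degree $\lambda_1-\delta-\lambda_2\ge-1$. On the second, the weight $(\lambda_3+\delta,2^u,1^v)$ is dominant unless it begins with $(1,2)$, in which case it is not regular. So there are no higher direct images. When the direct image is nonzero, it equals
$$\mathbb S_{(\lambda_1-\delta,\lambda_2)}F_2^*\otimes\mathbb S_{(u+v,u)}F_2\otimes\mathbb S_{(\lambda_3+\delta,2^u,1^v)}W_2.$$
By the Clebsch--Gordan rule, its irreducible summands have the weights $\mu$ in the statement.

Thus the direct image of $\Wedge^j\xi_{1,3}\otimes L_\lambda$ is a homogeneous bundle on the Grassmannian with these composition factors. They all satisfy $\mu_1+\mu_2=\lambda_1+\lambda_2-j$. So the center of the Levi subgroup acts on the fiber by a single character. The nilradical of the parabolic subalgebra shifts that character, and must therefore act by zero. Hence the bundle is the \emph{direct sum} of its composition factors.

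Now apply Bott's theorem to each summand, and use Theorem~\ref{main}. Padding $\mu$ with zeros changes neither its regularity nor $q(\mu)$.
\end{proof}

\begin{ex}
The ideal $\ISp_{(3,2,1)}$ is not unmixed. Writing $\nu(-a)$ for $U_\nu\otimes R(-a)$, its minimal free resolution has the following terms.
\begin{align*}
\text{step }0:&\quad (3,2,1)(-4),\\
\text{step }1:&\quad (3,1^3)(-5)\oplus(2^2,1^2)(-5)\oplus(2^3)(-5),\\
\text{step }2:&\quad (2,1^4)(-6)\oplus(2,1^4)(-7),\\
\text{step }3:&\quad (1^6)(-9).
\end{align*}
So the Betti diagram of $R/\ISp_{(3,2,1)}$ is
\begin{verbatim}
        total: 1 16 24 10  1
            0: 1  .  .  .  .
            1: .  .  .  .  .
            2: .  .  .  .  .
            3: . 16 24  5  .
            4: .  .  .  5  .
            5: .  .  .  .  1
\end{verbatim}
\end{ex}

For any number of rows, the beginning of the resolution is explicit.

\begin{prop}\label{linear}
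Let $l\ge2$ and $g=\min\{\lambda_k-\lambda_{k+1}\mid 1\le k<l\}$. For $i\le g$, the module $\Tor_i^R(\ISp_\lambda,K)$ is concentrated in degree $b(\lambda)+i$, and its class is
$$\sum_{\#D=i}(-1)^{q(\lambda^D)}\bigl[U_{(\lambda^D)^+}\bigr]$$
in the notation of Corollary~\ref{hilbert}.
\end{prop}

\begin{proof}
The bundle $\Wedge^j\xi_{1,l}$ is filtered by the bundles
$$\bigotimes_{k<l}(F_k/F_{k-1})^{\otimes a_k}\otimes\Wedge^{a_k}W_{k+1},\qquad \sum a_k=j.$$
Put $a_0=a_l=0$. Tensor such a bundle with $L_\lambda$, and push it forward by forgetting $F_l,F_{l-1},\ldots,F_1$ in turn.

When we forget $F_k$, we meet on a projective space the bundles
$$\cO(\lambda_k-a_k)\otimes\Wedge^{a_{k-1}}W_k\otimes\mathbb S_\eta W_k,$$
where $\eta_1\le\lambda_{k+1}$ by descending induction on $k$. By Pieri's rule, their summands are $\cO(\lambda_k-a_k)\otimes\mathbb S_\zeta W_k$ with $\zeta_1\le\lambda_{k+1}+\min\{a_{k-1},1\}$. By Bott's theorem, the cohomology of such a summand is zero or a Schur functor of $W_{k-1}$ with first entry at most $\lambda_k$. This continues the induction. The cohomology lies in a degree $q_k$ which is either $0$ or at most $\zeta_1-(\lambda_k-a_k)-1$.

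It follows that $q_l=0$, that $q_k\le a_k$ for all $k$, and that
$$a_k-q_k\ge g+1-\min\{a_{k-1},1\}\qquad\text{if }q_k>0.$$
Suppose that $q=\sum q_k>0$, and let $k$ be the first index with $q_k>0$. Then
$$j-q\ge a_{k-1}+(a_k-q_k)\ge g+1.$$
By Theorem~\ref{main}, this proves the first assertion. The second then follows from Corollary~\ref{hilbert}.
\end{proof}

\section{The ideal $\ISp_{(n-d,d)}$ in positive characteristic}

In this section $\chara(K)=p>0$ and $n\ge2d\ge2$. Put $e=d-1$, and write $e=\sum_{i\ge0}e_ip^i$ with $0\le e_i<p$.

\begin{thm}\label{two}
We have
\begin{align*}
\depth R/\ISp_{(n-d,d)}&=1+e_0+\sum_{i\ge1}\max\{2e_i-1,0\},\\
\reg \ISp_{(n-d,d)}&=d+\lfloor e/p\rfloor+\lceil e/p\rceil.
\end{align*}
\end{thm}

The ring has dimension $d$. So it is Cohen--Macaulay exactly when $p\ge d$, in agreement with \cite{MW}. On the other hand, its depth is only $2$ whenever $d-1$ is a power of $p$.

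Let $B\subset\GL_2$ be the Borel subgroup from which the dominant characters induce nonzero modules, and set
$$H^q_r=H^q(B,K_{(-r,r)}).$$
This is the part of weight $r$ in the rational cohomology of the additive group. By \cite{CPSK} (see also \cite[I.4.27]{J}), there is an isomorphism of bigraded vector spaces
\begin{equation}\label{Ga}
\bigoplus_{q,r}H^q_r\cong\Wedge(y_0,y_1,y_2,\ldots)\otimes K[z_1,z_2,\ldots],
\end{equation}
where $(q,r)=(1,p^i)$ for $y_i$ and $(q,r)=(2,p^i)$ for $z_i$. For $p=2$, one reads $z_{i+1}$ as $y_i^2$.

\begin{lem}\label{two Tor}
The module $\Tor^R_*(\ISp_{(n-d,d)},K)_{d+j}$ vanishes unless $0\le j\le n-2$. For $j$ in this range, put $s=n-2-j$ and
$$T^q_s=\Tor^R_{j-q}(\ISp_{(n-d,d)},K)_{d+j}.$$
\begin{itemize}
\item[(1)] If $T^q_s\ne0$, then $H^q_r\ne0$ for some $r$ with $e-s\le r\le e$.
\item[(2)] If $H^*_r=0$ for all $r$ with $e-s<r\le e$, then $T^q_s$ has dimension $\dim U_{(s+1,1^{j+1})}\cdot\dim H^q_{e-s}$.
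\end{itemize}
\end{lem}

\begin{proof}
Take $m=n$ and $a=n-d-j$. We have $\xi_{1,2}=F_1\otimes W_2$, which has rank $n-2$. By Theorem~\ref{main} and Lemma~\ref{partial},
$$T^q_s=H^q\bigl(L_{(a,d)}\otimes\Wedge^jW_2\bigr)_\omega,$$
where the cohomology is taken on the variety of flags $F_1\subset F_2$.

Push forward to the Grassmannian of planes. The line bundle $L_{(a,d)}$ becomes the complex of bundles associated with the complex of $\GL_2$-modules $N=R\Gamma(\PP^1,L_{(a,d)})$.

Write $\Delta(\beta,\gamma)$ and $\nabla(\beta,\gamma)$ for the Weyl module and the induced module of highest weight $(\beta,\gamma)$. The induced modules form a full exceptional collection, and the Weyl modules form the dual collection \cite[II.4.13]{J}. Hence $N$ is a finite iterated extension of the complexes
\begin{equation}\label{pieces}
\nabla(\beta,\gamma)\otimes\RHom_{\GL_2}(\Delta(\beta,\gamma),N).
\end{equation}
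Here $\beta\ge\gamma$ and $\beta+\gamma=a+d=s+2$. Looking at the weights of $H^*(N)$, we see that only terms with $\gamma\ge\min\{a+1,d\}$ occur.

The factor $\nabla(\beta,\gamma)$ contributes the cohomology of $L_{(\beta,\gamma)}\otimes\Wedge^jW_2$. If $\gamma\ge1$, Kempf's theorem shows that its weight space is $U_{(\beta,\gamma,1^j)}$, in cohomological degree $0$. If $\gamma\le0$, then $\gamma\ge a+1$, and so $0<j+\gamma\le j$. The bundle restricts to $\Omega^j(j+\gamma)$ on the fibers of the map forgetting $F_2$. It therefore has no cohomology, by \eqref{acyclic}.

So only the terms \eqref{pieces} with $\gamma\ge1$ matter. By Frobenius reciprocity, their second factor is $\RHom_B(\Delta(\beta,\gamma),K_{(a,d)})$. Filter $\Delta(\beta,\gamma)$ by its weights $(s+2-c,c)$, where $\gamma\le c\le\beta$. The weight indexed by $c$ contributes $H^*_{d-c}$. Since $1\le c\le s+1$, we have $e-s\le d-c\le e$, and (1) follows.

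The value $d-c=e-s$ occurs exactly once, namely for $(\beta,\gamma)=(s+1,1)$ and $c=s+1$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By the Auslander--Buchsbaum formula,
\begin{align*}
\depth R/\ISp_{(n-d,d)}&=1+\min\{s+q\mid T^q_s\ne0\},\\
\reg\ISp_{(n-d,d)}&=d+\max\{q\mid T^q_s\ne0\}.
\end{align*}
By \eqref{Ga}, we have $H^*_r\ne0$ exactly when $r\ge0$ and $r\equiv0$ or $1$ modulo $p$. The largest such $r$ with $r\le e$ is
$$r_0=e-e_0+\min\{e_0,1\}.$$
Put $s_0=e-r_0$, so that $0\le s_0\le n-2$. By Lemma~\ref{two Tor}(2), we have $T^q_{s_0}\ne0$ if and only if $H^q_{r_0}\ne0$.

We first treat the depth. For $k\ge0$, put $c(k)=\max\{2k-1,0\}$. This is the least cohomological degree of a monomial in $y_i,z_i$ of weight $kp^i$, for any $i\ge1$. By Lemma~\ref{two Tor}(1) and \eqref{Ga}, $T^q_s\ne0$ implies
$$s+q\ \ge\ \min\Bigl\{k_0+\sum_{i\ge1}c(k_i)\ \Big|\ k_i\ge0,\ \sum_{i\ge0}k_ip^i=e\Bigr\}.$$
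If $k_i\ge p$, replace $(k_i,k_{i+1})$ by $(k_i-p,k_{i+1}+1)$. This lowers the $i$-th term by at least $2$ and raises the next by at most $2$. So the minimum is attained at $k_i=e_i$.

Conversely, $H^q_{r_0}\ne0$ for $q=\min\{e_0,1\}+\sum_{i\ge1}c(e_i)$. For this $q$, we have $s_0+q=e_0+\sum_{i\ge1}c(e_i)$. This proves the formula for the depth.

For the regularity, note that a monomial of largest degree and given weight involves only $y_0$ and $z_1$. Hence $H^q_r\ne0$ and $r\le e$ imply $q\le\lfloor e/p\rfloor+\lceil e/p\rceil$. Equality holds for the monomial $y_0^{\min\{e_0,1\}}z_1^{\lfloor e/p\rfloor}$, which has weight $r_0$. Now apply both parts of Lemma~\ref{two Tor} again.
\end{proof}

\begin{rem}
For $s=0$, Lemma~\ref{two Tor}(2) gives
$$\dim\Tor^R_{n-2-q}(\ISp_{(n-d,d)},K)_{n+d-2}=\dim H^q_{d-1}.$$
Take $(n,d,p)=(6,3,2)$. Then $H^*_2$ has the basis $y_1,y_0^2$, in degrees $1$ and $2$. These classes account for the two extra entries in the characteristic $2$ Betti diagram of $R/\ISp_{(3,3)}$ computed in \cite{Y}. The same groups occur in the stable cohomology of symmetric powers of the cotangent bundle of projective space \cite{RV}.
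\end{rem}

The splitting argument in the proof of Theorem~\ref{three} does not extend to four rows, since several characters of the center then occur for the same $j$.

\begin{prob}
In characteristic $0$, is there a cancellation-free combinatorial rule for the right side of \eqref{formula} for every $\lambda$?
\end{prob}

\end{document}
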